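\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\Idem}{\operatorname{Idem}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\tSpc}{\mathrm{Spc}_{\triangle}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\fSub}{\mathrm{Sub}^{\mathrm{fin}}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Kos}{\mathrm{Kos}}
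\newcommand{\cone}{\mathrm{cone}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\rd}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{The Relative Matsui Spectrum over an Arbitrary Base Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 18G80, 13D09, 18N60}
\keywords{Matsui spectrum, thick subcategory, valuation ring, arc-topology}

\begin{abstract}
Let \(D\) be a stable \(\infty\)-category with an action of the perfect complexes on a quasi-compact and quasi-separated scheme \(Y\).
We classify the finitely generated submodules of \(D\), which determine its relative Matsui spectrum.
They correspond to the constructible families of thick subcategories of the fibers that satisfy a condition over valuation rings of rank one.
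We also find all points of \(Y\) over which the fiber of the spectrum is always the Matsui spectrum of the fiber.
Matsukawa proved this property for flat families over regular points of a noetherian scheme.
On a noetherian scheme it holds exactly at the regular points and the points of positive residue characteristic; at any other point it fails for a smooth projective family.
As an application, finitely generated submodules satisfy arc-descent in positive characteristic, and the spectrum is then invariant under universal homeomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thomason~\cite{Th} classified the thick tensor ideals of \(\perf(Y)\) for every quasi-compact and quasi-separated scheme \(Y\), and Balmer~\cite{Ba} showed that such classifications are governed by a space.
Matsui~\cite{Ma} attached a space \(\tSpc\) to a triangulated category with no tensor product.
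Matsukawa~\cite{Mk} combined the two ideas.
To a \(\perf(Y)\)-module \(D\) he attaches the \emph{relative Matsui spectrum}, whose underlying space we write as \(\Spc(D,Y)\).
A submodule of \(D\) is determined by its support in this space \cite[Theorem~4.3]{Mk}, and for noetherian \(Y\) the space maps to \(Y\) \cite[Theorem~6.2]{Mk}.
Write \(D(y)\) for the base change of \(D\) to the residue field at \(y\).
The main tool for computing the spectrum is the \emph{fiber formula}
\[
\Spc(D,Y)_y\;\cong\;\tSpc(D(y)).
\]
It is proved in \cite[Theorem~7.7(6)]{Mk} when \(D=\perf(X)\) for a morphism \(X\to Y\) of noetherian schemes, \(y\) is a regular point, and \(X\) is flat over \(y\).
Over a singular point, that theorem uses a Koszul algebra in place of the residue field.
Which collections of subcategories of the fibers come from a submodule is determined there only in examples.

In this paper, we determine how the fibers fit together and exactly where the fiber formula holds.
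The scheme \(Y\) is only assumed quasi-compact and quasi-separated, and \(D\) is an arbitrary \(\perf(Y)\)-module.
Our results are as follows.
\begin{enumerate}
\item \emph{Classification} (Theorem~\ref{thm:classification}).
Taking fibers is a bijection from the finitely generated submodules of \(D\) to the families \((T_y\subset D(y))_{y\in Y}\) of thick subcategories with two properties.
First, locally in the constructible topology, the family is generated by the fibers of one object of \(D\).
Second, for every rank one valuation ring \(V\) over \(Y\), with fraction field \(K\) and residue field \(\kappa\),
\[
T_K\subset\ang{\,b_K\mid b\in D_V,\ b_\kappa\in T_\kappa\,}.
\]
If \(Y\) is topologically noetherian, we classify all submodules in the same way.
Discrete valuation rings do not suffice, even for \(Y\) regular of dimension two (Example~\ref{ex:dvr}).

\item \emph{Fibers} (Theorem~\ref{thm:fibers}).
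The fiber formula holds at \(y\) for every \(D\) if and only if the maximal ideal \(\fm\) of \(\sO_{Y,y}\) is the radical of a finitely generated ideal, and either \(k=k(y)\) has positive characteristic or \(\Tor_*^{\sO_{Y,y}}(k,k)\) is the exterior algebra on \(\fm/\fm^2\).
For noetherian \(Y\), this says that \(y\) is regular or has positive residue characteristic.

\item \emph{Geometric counterexamples} (Theorem~\ref{thm:schemes}).
At every singular point of residue characteristic zero of a noetherian scheme, the fiber formula fails for \(\perf(X)\) with some \(X\) that is smooth and projective over a neighborhood of the point.

\item \emph{Descent} (Theorem~\ref{thm:descent} and Corollary~\ref{cor:homeo}).
If \(Y\) has positive characteristic, or is noetherian with \(Y_{\mathbb{Q}}\) regular, then finitely generated submodules descend along every arc-cover of \(Y\).
In particular, the spectrum is unchanged by base change along a universal homeomorphism.
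\end{enumerate}

For \(D=\perf(Y)\), statement (1) is a form of Thomason's theorem.
The injectivity in (1) is the easy half, and has well-known predecessors over noetherian rings.
Antieau--Stevenson~\cite{AS} showed that localizing subcategories of the derived category of representations of a small category correspond to \emph{arbitrary} families on the fibers, and they classified thick subcategories for Dynkin quivers.
Benson--Iyengar--Krause--Pevtsova~\cite{BIKP} gave a fiberwise membership criterion for finite projective algebras over regular rings.
Our point is the description of the image.
It is analogous to the problem of compatible families of torsion classes studied by Iyama--Kimura~\cite{IK}.
Statement (4) should be compared with the Zariski descent in \cite[Theorem~6.6]{Mk} and with To\"en's fppf descent of compact generators~\cite{To}.
Unlike those results, it covers nilpotent thickenings, and it is false for general \(Y\) of characteristic zero.

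The proof of (1) rests on the descendability of \(h\)-covers, due to Bhatt--Scholze~\cite{BS} and applied to generation problems by Aoki~\cite{Ao}.
The use of ultraproducts and of rank one subquotients of valuation rings follows Bhatt--Mathew~\cite{BM}.
In (2) we replace an object that does not lift by one that does and generates the same subcategory, an idea found in Lowen--Van den Bergh~\cite{LV}.
We carry it out with a truncated form of Tate's construction~\cite{Ta}.
In (3) we realize an exceptional pair on a projective bundle, in the manner of Orlov~\cite{Or}.
We consider only the underlying spaces of the spectra, not their structure sheaves.

Section~\ref{sec:base} constructs the map to \(Y\) without noetherian hypotheses.
Section~\ref{sec:splitting} proves a valuative criterion for an object to split along a closed subset, and Section~\ref{sec:classification} deduces the classification.
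Section~\ref{sec:fibers} treats the fiber formula.
Section~\ref{sec:applications} contains the applications to descent and to perfect complexes of schemes.

\section*{Assumptions and Notations}

Schemes are quasi-compact and quasi-separated.
Complexes are graded homologically.
Tensor products are derived, but fiber products of schemes are not, unless we say so.
A field counts as a valuation ring, and an \emph{extension} of valuation rings is an injective local homomorphism.

We fix a scheme \(Y\) and a \(\perf(Y)\)-module \(D\) in small idempotent complete stable \(\infty\)-categories.
A \emph{submodule} is a thick subcategory stable under the action; over an affine scheme every thick subcategory is one.
We write \(\Sub(D)\) for the set of submodules, and \(\fSub(D)\) for the set of those generated by finitely many objects, equivalently by one.
The notations \(\ang{-}\) and \(\Loc(-)\) stand for the generated submodule of \(D\) and the generated localizing subcategory of \(\Ind D\).

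A submodule \(P\) is \emph{prime} if there is a smallest submodule strictly containing it.
The primes form the space \(\Spc(D,Y)\), whose closed sets are generated by the sets \(\Supp(a)=\{P\mid a\notin P\}\) for \(a\in D\).
Over a field this is the Matsui spectrum \(\tSpc(D)\).
We have \(P\in\ol{\{P'\}}\) if and only if \(P\subset P'\).
A submodule maximal among those omitting a given object is prime, so by Zorn's lemma every submodule is an intersection of primes.

For a \(Y\)-scheme \(Y'\), put \(D_{Y'}=D\otimes_{\perf(Y)}\perf(Y')\).
We write \(a_{Y'}\) for the image of an object \(a\), and \(I_{Y'}\) for the submodule generated by the image of a submodule \(I\).
For \(Y'=\Spec A\) we use the subscript \(A\), and for \(Y'=\Spec k(y)\) we write \(D(y)\), \(a(y)\) and \(I(y)\).
We use the following standard facts; see \cite{BFN,BGT,Lu,Ne,Ro,Th,TT}.
\begin{enumerate}
\item[(F1)] Let \(Y=\Spec R\), and let \(A\) be a dg \(R\)-algebra.
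Then \(D_A\) is the category of compact \(A\)-modules in \(\Ind D\).
It is generated by the objects \(a_A=a\otimes_RA\), and mapping complexes satisfy \(\hom(a_A,b_A)=\hom(a,b)\otimes_RA\).
The functor \(A\mapsto D_A\) preserves filtered colimits.
In particular objects, isomorphisms and relations \(a\in\ang b\) descend to a finite stage.
\item[(F2)] The functor \(D\to\Idem(D/I)\) to the idempotent completed Verdier quotient has kernel \(I\), and its formation commutes with base change.
For every object \(b\) of the target, \(b\oplus b[1]\) comes from \(D\).
Submodules of the target correspond to submodules of \(D\) containing \(I\).
Moreover \(D\cap\Loc(I)=I\).
\item[(F3)] If \(Y'\) is a quasi-compact open subscheme of \(Y\), or the spectrum of a local ring of \(Y\), then \(D\to D_{Y'}\) is a quotient as in (F2).
Vanishing and compactness of objects of \(\Ind D\) are Zariski local.
\item[(F4)] Let \(j\colon U\to Y\) be a quasi-compact open subscheme with complement \(Z\); we call such a \(Z\) \emph{closed constructible}.
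Put \(e_U=\rd j_*\sO_U\) and \(e_Z=\Fib(\sO_Y\to e_U)\).
Then \(Z\) is the support of a perfect complex, and \(e_Z\) lies in the localizing subcategory generated by the perfect complexes supported on \(Z\).
\end{enumerate}

\section{The Morphism to the Base}\label{sec:base}
In this section, we show that submodules are detected on fibers.
We then construct the map \(\Spc(D,Y)\to Y\) and reduce the fiber formula to a lifting problem.

\begin{lem}\label{lem:detection}
Let \(I\in\Sub(D)\) and \(a\in D\).
\begin{enumerate}
\item The set \(\{y\in Y\mid a(y)\in I(y)\}\) is open in the constructible topology.
\item If this set is all of \(Y\), then \(a\in I\).
\item Let \(L/k(y)\) be a field extension, \(T\subset D(y)\) a thick subcategory and \(E\in D(y)\).
Then \(E\in T\) if and only if \(E_L\in T_L\).
\end{enumerate}
\end{lem}
\begin{proof}
By (F2) and (F3), we may assume that \(I=0\) and \(Y=\Spec R\).

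(1) The field \(k(\fp)\) is the filtered colimit of the rings \(R[1/f]/(g_1,\dots,g_r)\) with \(f\notin\fp\) and \(g_i\in\fp\).
If \(a(\fp)=0\), then \(a\) vanishes over one of these rings, whose spectrum is a constructible neighborhood of \(\fp\).

(2) Suppose \(a\ne0\).
By (F1) and Zorn's lemma, there is an ideal \(\fp\) maximal with \(b:=a_{R/\fp}\neq0\).
Let \(f\in R/\fp\) be nonzero.
Then \(b\otimes_{R/\fp}N=0\) for every module \(N\) killed by \(f\).
This applies to the kernel and the cokernel of \(f\) on \(R/\fp\), so \(f\) acts invertibly on \(b\).
Hence \(\fp\) is prime, and the underlying object of \(a(\fp)\) is \(b\neq0\).

(3) By (F2) we may assume \(T=0\).
Then it suffices to note that \(E\) is a retract of \(E\otimes_{k(y)}L\).
\end{proof}

\begin{defn}
Let \(y\in Y\).
\begin{enumerate}
\item For a thick subcategory \(T\subset D(y)\), put \(\rho_y(T)=\{a\in D\mid a(y)\in T\}\).
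We call \(T\) \emph{liftable} if \(T=I(y)\) for some submodule \(I\), equivalently if \(T=\rho_y(T)(y)\).
\item Let \(\Spc^{\mathrm{lift}}(D(y))\) be the set of liftable \(T\) for which there is a smallest liftable subcategory strictly containing \(T\).
Its closed sets are generated by the sets \(\{T\mid a(y)\notin T\}\) for \(a\in D\).
\item The point \(y\) is \emph{weakly visible} if the maximal ideal of \(\sO_{Y,y}\) is the radical of a finitely generated ideal.
\end{enumerate}
\end{defn}

\begin{thm}[The morphism to the base]\label{thm:base}
For every prime \(P\) of \(D\), there is a unique point \(y=\pi(P)\) with \(P=\rho_y(P(y))\).
It satisfies
\[
\{s\in\perf(Y)\mid s\otimes D\subset P\}=\{s\in\perf(Y)\mid s(y)=0\}.
\]
The map \(P\mapsto P(y)\) embeds the subspace \(\Spc(D,Y)_y=\pi^{-1}(y)\) into \(\Spc^{\mathrm{lift}}(D(y))\).
It is a homeomorphism if \(y\) is weakly visible.
\end{thm}
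The displayed equality shows that \(\pi\) agrees with the map of \cite[Theorem~6.2]{Mk} when \(Y\) is noetherian.
\begin{proof}
By Lemma~\ref{lem:detection}, \(P=\bigcap_y\rho_y(P(y))\).
As \(P\) is prime, we get \(P=\rho_y(T)\) for some \(y\), where \(T=P(y)\neq D(y)\).
Now \(s\otimes a\in P\) if and only if \(s(y)=0\) or \(a(y)\in T\).
This gives the displayed equality, which determines \(y\) by (F4).

Let \(\ol P\) be the smallest submodule strictly containing \(P\).
Then \(\ol P(y)\supsetneq T\).
If \(T'\supsetneq T\) is liftable, then \(\rho_y(T')\supsetneq P\), and so \(T'\supset\ol P(y)\).
Thus \(T\in\Spc^{\mathrm{lift}}(D(y))\).
The map is an embedding because \(a\in P\) is equivalent to \(a(y)\in T\).

Assume that \(y\) is weakly visible.
Let \(T\in\Spc^{\mathrm{lift}}(D(y))\), let \(\ol T\) be the smallest liftable subcategory strictly containing it, and put \(P=\rho_y(T)\).
Choose \(a\in D\) with \(a(y)\in\ol T\setminus T\).
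A Koszul complex and (F3) give a perfect complex on \(Y\) that is nonzero at \(y\) and zero at all other generizations of \(y\).
After tensoring with it, we may assume \(a(z)=0\) at these generizations \(z\).

Let \(I\supsetneq P\) be a submodule.
Then \(I(y)\supsetneq T\), so \(a(y)\in I(y)\).
If \(z\) is not a generization of \(y\), there is \(s\in\perf(Y)\) with \(s(y)=0\) and \(s(z)\neq0\).
Then \(s\otimes D\subset P\), so \(I(z)=D(z)\).
By Lemma~\ref{lem:detection}, \(a\in I\).
Since \(a\notin P\), this proves that \(P\) is prime.
\end{proof}

\begin{defn}
We say that the \emph{fiber formula} holds for \(D\) at \(y\) if there is a homeomorphism \(\tSpc(D(y))\to\Spc(D,Y)_y\) that pulls \(\Supp(a)\) back to \(\Supp(a(y))\) for all \(a\in D\).
Such a map is necessarily \(\rho_y\).
\end{defn}

\begin{cor}\label{cor:formula}
If \(y\) is weakly visible and every thick subcategory of \(D(y)\) is liftable, then the fiber formula holds for \(D\) at \(y\).
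Conversely, if it holds, then every prime of \(D(y)\) is liftable.
\end{cor}
\begin{proof}
If \(\ang E\subset D(y)\) is liftable, then \(\ang E=\ang{a(y)}\) for a single object \(a\).
So the first hypothesis gives \(\Spc^{\mathrm{lift}}(D(y))=\tSpc(D(y))\) as spaces, and Theorem~\ref{thm:base} applies.

For the converse, let \(Q\) be a prime of \(D(y)\), and put \(Q_0=\rho_y(Q)(y)\subset Q\).
Every prime \(Q'\supset Q_0\) satisfies \(\rho_y(Q')\supset\rho_y(Q)\).
A homeomorphism reflects specializations, so \(Q'\supset Q\).
As \(Q_0\) is the intersection of these \(Q'\), we get \(Q=Q_0\).
\end{proof}

\section{Splitting along a Closed Subset}\label{sec:splitting}
In this section, we prove the valuative criterion on which the classification depends.
We fix a closed constructible subset \(Z\subset Y\) with complement \(U\).

\begin{defn}
An object \(a\in D\) \emph{splits} (along \(Z\)) if \(a\cong a'\oplus a''\), where \(a'(y)=0\) for all \(y\in U\) and \(a''(z)=0\) for all \(z\in Z\).
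Over a \(Y\)-scheme, we use the inverse image of \(Z\).
\end{defn}

\begin{lem}\label{lem:compact}
An object \(a\) splits if and only if \(e_U\otimes a\) is compact in \(\Ind D\).
In particular, splitting is Zariski local.
\end{lem}
\begin{proof}
Let \(s\) range over the perfect complexes supported on \(Z\).
If \(a\) splits, then \(a'_U=0\) and \(s\otimes a''=0\) by Lemma~\ref{lem:detection}.
So \(e_Z\otimes a''=0\) by (F4), and \(e_U\otimes a\cong a''\).

Conversely, suppose that \(c=e_U\otimes a\) is compact.
We have \(\hom(c,s\otimes a)=\hom(s^\vee\otimes c,a)=0\), and hence \(\hom(c,e_Z\otimes a)=0\) by (F4).
Therefore the triangle \(e_Z\otimes a\to a\to c\) splits.
\end{proof}

Suppose for the moment that \(Y=\Spec R\) and \(Z=V(f_1,\dots,f_r)\).
Let \(\Kos\) be the Koszul complex on the \(f_j\).
By Lemma~\ref{lem:detection}, \(a\) splits if and only if
\begin{equation}\label{eq:split}
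a\cong a'\oplus a'',\quad\text{each \(f_j\) is nilpotent on \(a'\)},\quad\text{and}\quad\Kos\otimes a''=0.
\end{equation}
This condition involves only the action of the subring generated by the \(f_j\).
It is preserved by functors linear over that subring, and in a filtered colimit along such functors it descends to a finite stage.
If \(Z=V(f)\), it is equivalent to
\begin{equation}\label{eq:principal}
f^n\in f^{n+1}H_0\End(a)\quad\text{for some }n,
\end{equation}
where \(\End(a)=\hom(a,a)\).
Indeed, \eqref{eq:split} clearly implies \eqref{eq:principal}.
If \(f^n=f^{n+1}\phi\), then \((f\phi)^n\) is an idempotent that gives the decomposition \eqref{eq:split}.

For a complex \(N\) of \(R\)-modules, put
\[
\tau(N)=e_U\otimes_R\bigl(\End(a)\otimes_RN\bigr)^{\wedge},
\]
where \(M^\wedge=\hom_R(e_Z,M)\) is the derived completion along \(Z\).
The functor \(\tau\) is exact.

\begin{lem}\label{lem:tau}
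For a commutative \(R\)-algebra \(A\), the following conditions are equivalent:
\begin{enumerate}
\item \(a_A\) splits.
\item \(\tau(N)=0\) for every complex \(N\) of \(A\)-modules.
\item \(\tau(A)=0\).
\end{enumerate}
\end{lem}
\begin{proof}
On \(A\)-modules, \(\tau\) is the same functor whether it is formed from \((R,a)\) or from \((A,a_A)\).
So we may assume \(A=R\).

Assume (1).
Then \(\End(a)\otimes N\) is the sum of \(\hom(a,a')\otimes N\) and \(\hom(a,a'')\otimes N\).
A power of each \(f_j\) is null on the first summand, hence on its completion, which is therefore killed by \(e_U\).
The second summand is killed by \(\Kos\), so its completion is zero.
This proves (2), and (2) contains (3).

Assume (3).
Tensoring the triangle \(\hom_R(e_U,\End(a))\to\End(a)\to\End(a)^\wedge\) with \(e_U\) shows that \(\hom_R(e_U,\End(a))\to e_U\otimes\End(a)\) is an equivalence.
This is the map
\[
\hom(e_U\otimes a,a)\longrightarrow\hom(a,e_U\otimes a),\qquad\sigma\longmapsto\iota\sigma\iota,
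\]
where \(\iota\colon a\to e_U\otimes a\) is the localization map.
So \(\iota\sigma\iota=\iota\) for some \(\sigma\), and then \(\iota\sigma\) is the identity by the universal property of \(\iota\).
Thus \(e_U\otimes a\) is a retract of \(a\), and Lemma~\ref{lem:compact} gives (1).
\end{proof}

We need the following theorem of Bhatt and Scholze \cite[Proposition~11.25]{BS}.
Let \(R_0\to A\) be a finite type map of noetherian rings that is universally submersive on spectra, that is, an \(h\)-cover.
Then \(R_0\to A\) is descendable: \(R_0\) lies in the thick subcategory of its derived category generated by the complexes of \(A\)-modules.

\begin{thm}[Valuative criterion for splitting]\label{thm:splitting}
Let \(Y\) be any scheme, and let \(a\in D\).
Suppose that for every rank one valuation ring \(V\) over \(Y\), with generic point over \(U\) and closed point over \(Z\), there is an extension \(V\to W\) such that \(a_W\) splits.
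Then \(a\) splits.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:compact}, we may assume \(Y=\Spec R\) and \(Z=V(f_1,\dots,f_r)\).

\emph{Step 1: \(a_V\) splits for every valuation ring \(V\) over \(R\).}
The \(f_j\) generate a principal ideal \(fV\).
There is nothing to prove if \(f\) is zero or a unit, so assume it is neither.
If \(V\) has rank one, take \(W\) as in the hypothesis.
It is faithfully flat over \(V\), and \(H_0\End(a_W)=H_0\End(a_V)\otimes_VW\).
So condition \eqref{eq:principal} descends to \(V\).

In general, consider the primes \(\fq=\bigcap_nf^nV\) and \(\fp=\sqrt{fV}\).
Then \(V'=(V/\fq)_\fp\) has rank one, and \(f\) is a nonzero nonunit in it.
Hence \(\tau(V')=0\).
Since \(f\) acts bijectively on \(\fq\), we have \(\tau(\fq)=0\).
The cokernel of the injection \(V/\fq\to V'\) is killed by \(f\), because every element of \(V\setminus\fp\) divides \(f\).
So \(\tau\) vanishes on this cokernel too.
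Therefore \(\tau(V)=0\), and Lemma~\ref{lem:tau} applies.

\emph{Step 2: \(a\) splits on an \(h\)-cover of a noetherian subring.}
Consider pairs \((R_0,A)\), where \(R_0\subset R\) is a finitely generated subring containing the \(f_j\) and \(A\) is a finitely generated commutative \(R_0\)-algebra.
Regard \(D\) as \(R_0\)-linear, and call the pair \emph{good} if the image of \(a\) in \(D\otimes_{\perf(R_0)}\perf(A)\) satisfies \eqref{eq:split}.
We claim that there is a good pair such that every homomorphism from \(R_0\) to a valuation ring extends to \(A\).

Suppose not.
For a nonempty finite set \(\lambda\) of isomorphism classes of good pairs, let \(R_\lambda\subset R\) be generated by their rings \(R_0\), and put
\[
A_\lambda=\prod_{(R_0,A)\in\lambda}H_0(A\otimes_{R_0}R_\lambda).
\]
The pair \((R_\lambda,A_\lambda)\) is good.
So there is a valuation ring \(V_\lambda\) over \(R_\lambda\) such that, for every \((R_0,A)\in\lambda\), the map \(R_0\to V_\lambda\) does not extend to \(A\).

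Choose an ultrafilter on the set of all \(\lambda\) that contains each set \(\{\lambda\mid\lambda\supset\lambda_0\}\).
The ultraproduct \(V\) of the \(V_\lambda\) is a valuation ring.
The rings \(R_\lambda\) exhaust \(R\), since every pair \((R_0,0)\) is good.
Hence \(V\) is an \(R\)-algebra, and \(a_V\) splits by Step~1.

Now \(D_V\) is the filtered colimit of the categories \(D\otimes_{\perf(R_0)}\perf(A)\) over the pairs in which \(A\) is an \(R_0\)-subalgebra of \(V\).
This can be checked on the mapping complexes in (F1).
So one such pair is good.
Since \(A\) is finitely presented over \(R_0\), the map \(R_0\to V_\lambda\) extends to \(A\) for all \(\lambda\) in some member of the ultrafilter.
One of these \(\lambda\) contains \((R_0,A)\), a contradiction.

\emph{Step 3.}
Take a pair \((R_0,A)\) as in the claim.
After any base change, every specialization lifts along \(\Spec A\to\Spec R_0\), because it is witnessed by a valuation ring.
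So this morphism is universally submersive.
Form the functor \(\tau\) over \(R_0\).
By Lemma~\ref{lem:tau}, it vanishes on all complexes of \(A\)-modules.
By the theorem of Bhatt and Scholze, \(\tau(R_0)=0\).
Hence \(a\) satisfies \eqref{eq:split}.
\end{proof}

\section{Classification of Submodules}\label{sec:classification}
In this section, we determine which families of thick subcategories of the fibers come from a submodule.

A \emph{family} \(T\) consists of a thick subcategory \(T_y\subset D(y)\) for each \(y\in Y\).
For a field \(L\) and a morphism \(\Spec L\to Y\) with image \(y\), we put \(T_L=(T_y)_L\).

\begin{defn}
Let \(T\) be a family.
\begin{enumerate}
\item \(T\) is \emph{constructible} if every point has a constructible neighborhood \(C\) for which there is \(a\in D\) with \(T_z=\ang{a(z)}\) for all \(z\in C\).
\item \(T\) is \emph{ind-constructible} if each \(T_y\) is generated by objects \(a(y)\), where \(a\in D\) satisfies \(a(z)\in T_z\) for all \(z\) in some constructible neighborhood of \(y\).
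\item Let \(V\) be a rank one valuation ring over \(Y\), with fraction field \(K\) and residue field \(\kappa\).
Then \(T\) is \emph{compatible with \(V\)} if
\[
T_K\subset\ang{\,b_K\mid b\in D_V,\ b_\kappa\in T_\kappa\,}.
\]
\item \(T\) is \emph{compatible} if it is compatible with every such \(V\).
It is \emph{weakly compatible} if every such \(V\) has an extension of rank one with which \(T\) is compatible.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:extension}
Let \(T\) be a weakly compatible family, and let \(Z\subset Y\) be closed constructible with complement \(U\).
Let \(I\) be a submodule with \(I(z)=T_z\) for \(z\in Z\), and let \(a\in D\) satisfy \(a(y)\in T_y\) for \(y\in U\).
Then there is \(c\in D\) such that
\[
c(z)\in T_z\quad(z\in Z),\qquad\ang{I(y),c(y)}=\ang{I(y),a(y)}\quad(y\in U).
\]
\end{prop}
\begin{proof}
Put \(\ol D=\Idem(D/I)\), and mark images in \(\ol D\) and its base changes by a bar.
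Let \(W\) be a rank one valuation ring with which \(T\) is compatible, with generic point over \(U\) and closed point over \(Z\).
Let \(K\) and \(\kappa\) be its fraction field and residue field.

Suppose that \(b\in D_W\) satisfies \(b_\kappa\in T_\kappa=I_\kappa\), so that \(\ol b_\kappa=0\).
The field \(\kappa\) is the filtered colimit of the rings \(W/g\), for \(g\) a nonzero nonunit.
Hence some such \(g\) acts invertibly on \(\ol b\).
Since \(W[1/g]=K\), the restriction of scalars of \(\ol b_K\) is \(\ol b\), which is compact in \(\Ind\ol D_W\).

The objects of \(\ol D_K\) whose restriction of scalars is compact form a thick subcategory.
It contains \(\ol a_K\), because \(a_K\in T_K\) and \(T\) is compatible with \(W\).
By Lemma~\ref{lem:compact}, \(\ol a_W\) splits.
Theorem~\ref{thm:splitting} now gives a splitting \(\ol a\cong a'\oplus a''\) along \(Z\).
By (F2), there is \(c\in D\) with \(\ol c\cong a''\oplus a''[1]\), and it has the required properties.
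\end{proof}

\begin{thm}[Classification of submodules]\label{thm:classification}
Let \(Y\) be a quasi-compact and quasi-separated scheme, and let \(D\) be a \(\perf(Y)\)-module.
\begin{enumerate}
\item The map \(I\mapsto(I(y))_{y\in Y}\) is an isomorphism of ordered sets
\[
\fSub(D)\;\cong\;\{\text{constructible compatible families}\}.
\]
\item If \(Y\) is topologically noetherian, the same map is an isomorphism
\[
\Sub(D)\;\cong\;\{\text{ind-constructible compatible families}\}.
\]
\end{enumerate}
In both cases the inverse is \(T\mapsto\{a\in D\mid a(y)\in T_y\text{ for all }y\}\), and the statement remains true with ``weakly compatible'' in place of ``compatible''.
\end{thm}
\begin{proof}
The family of a submodule \(I\) is ind-constructible and compatible, as one sees by using the objects of \(I\) and their base changes.
It is constructible if \(I\) is finitely generated.
By Lemma~\ref{lem:detection}, the map is an order embedding with the stated left inverse.
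It remains to realize a weakly compatible family \(T\) of the given kind.

(1) The constructible topology is compact.
So \(Y\) has a finite partition into constructible sets, on each of which \(T\) is generated by one object of \(D\).
Such a partition is refined by the strata of a filtration
\[
\emptyset=Z_0\subset Z_1\subset\dots\subset Z_m=Y
\]
by closed constructible subsets.
To see this, write the parts as Boolean combinations of finitely many closed constructible sets, and list the atoms so that those lying in more of these sets come first.

Choose \(a_i\in D\) with \(T_y=\ang{a_i(y)}\) for \(y\in Z_i\setminus Z_{i-1}\).
After tensoring with a perfect complex with support \(Z_i\), we may assume that \(a_i(y)=0\) for \(y\notin Z_i\).
We construct finitely generated submodules \(I_i\) whose fibers are \(T_y\) on \(Z_i\) and zero elsewhere.
Start with \(I_0=0\).
Given \(I_{i-1}\), apply Proposition~\ref{prop:extension} to \(Z_{i-1}\), \(I_{i-1}\) and \(a_i\), and put \(I_i=\ang{I_{i-1},c}\).
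Then \(I_m\) realizes \(T\).

(2) Put \(I=\{a\in D\mid a(y)\in T_y\text{ for all }y\}\), so that \(I(y)\subset T_y\) for all \(y\).
Suppose that equality fails somewhere, and choose such a point \(y\) with minimal closure.
By ind-constructibility, there are \(a\in D\) and a closed subset \(Z\subsetneq\ol{\{y\}}\) such that \(a(y)\notin I(y)\), and \(a(z)\in T_z\) for \(z\in\ol{\{y\}}\setminus Z\).
After tensoring with a perfect complex with support \(\ol{\{y\}}\), we have \(a(z)\in T_z\) for all \(z\notin Z\).
By minimality, \(I(z)=T_z\) for \(z\in Z\).

Let \(c\) be given by Proposition~\ref{prop:extension}.
All its fibers lie in \(T\), so \(c\in I\).
But then \(a(y)\in\ang{I(y),c(y)}=I(y)\), a contradiction.
\end{proof}

\begin{rem}\label{rem:spectrum}
Every submodule is the directed union of its finitely generated submodules, so \(\Sub(D)\) is the set of ideals of the semilattice \(\fSub(D)\).
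This semilattice therefore determines the space \(\Spc(D,Y)\); see \cite[Section~3]{Mk}.
Thus part (1) describes the spectrum over any base.
It also identifies the supports of objects: by Theorem~\ref{thm:base}, they are exactly the sets \(\{P\mid T_{\pi(P)}\not\subset P(\pi(P))\}\) with \(T\) constructible and compatible.
\end{rem}

\begin{example}
Let \(D=\perf(Y)\).
A family is then a subset of \(Y\).
It is compatible with \(V\) when it contains the image of the closed point of \(\Spec V\) as soon as it contains the image of the generic point.
Part (1) says that finitely generated tensor ideals correspond to the constructible subsets with this property.
By \cite{Th}, these are the closed constructible subsets.
\end{example}

\begin{example}\label{ex:dvr}
Discrete valuation rings do not suffice in Theorem~\ref{thm:classification}.
Let \(R=k[s,t]_{(s,t)}\), with maximal ideal \(\fm\).
Let \(V_0\) be the ring of the monomial valuation \(v\) with \(v(s)=1\) and \(v(t)=\sqrt2\), and regard \(D=\perf(V_0)\) as a \(\perf(R)\)-module.
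Put \(T_\fm=0\), and \(T_y=D(y)\) for \(y\neq\fm\).
This family is constructible.
It does not come from a submodule, because a perfect complex over \(V_0\) with zero fiber at \(\fm\) is zero.

We check that \(T\) is compatible with every discrete valuation ring \(W\) over \(R\).
We may assume that \(R\to W\) is local.
We may also assume that it is injective, since \(T_\fm=0\) and \(D(y)=0\) at the points of height one.
Let \(w\) be the normalized valuation of \(W\).
A suitable integer power \(\mu\) of \(s^{w(t)}t^{-w(s)}\) has \(v(\mu)\geq1\) and \(w(\mu)=0\).
The element \(\mu\otimes\mu^{-1}\) of \(H_0(V_0\otimes_RW)\) is divisible by \(s\), and it becomes \(1\) after inverting \(s\).
So the generator \(V_0\otimes_RW\) of \(D_W\) satisfies \eqref{eq:principal} with \(f=s\).
It therefore has a summand whose special fiber is zero and whose generic fiber is a generator.
\end{example}

\section{The Fibers of the Spectrum}\label{sec:fibers}
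In this section, we find the points at which the fiber formula holds for all \(D\).
We fix \(y\in Y\) and write \((R,\fm,k)\) for the local ring \(\sO_{Y,y}\).

\begin{defn}
\begin{enumerate}
\item The ring \(R\) is \emph{quasi-regular} if the canonical map \(\bigwedge(\fm/\fm^2)\to\Tor_*^R(k,k)\) is an isomorphism; compare Quillen~\cite{Qu}.
\item A \emph{finite dg algebra} is a strictly graded-commutative dg \(R\)-algebra \(A\) in nonnegative degrees, free of finite total rank over \(R\), with \(A_0=R\) and \(dA_1\subset\fm\).
It has a unique augmentation \(A\to k\).
\end{enumerate}
\end{defn}

A noetherian local ring is quasi-regular if and only if it is regular.
Every valuation ring is quasi-regular, since its maximal ideal is flat and \(\dim_k\fm/\fm^2\le1\).

\begin{lem}\label{lem:lifting}
Suppose that \(k\) is resolved by a filtered colimit of finite dg algebras.
Then every thick subcategory of \(D(y)\) is liftable.
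\end{lem}
\begin{proof}
Let \(E\in D(y)\).
By (F2) and (F3), it suffices to find \(a\in D_R\) with \(\ang{a_k}=\ang E\).
By (F1), \(E\cong F\otimes_Ak\) for a finite dg algebra \(A\) and some \(F\in D_A\).
Since \(A\) is perfect over \(R\), the underlying object \(a\in\Ind D_R\) of \(F\) is compact.

Put \(B=A\otimes_Rk\).
The functor \(F\otimes_A-\) from \(B\)-modules to \(\Ind D(y)\) preserves colimits, and it sends \(B\) to \(a_k\) and \(k\) to \(E\).
The algebra \(B\) is connective and finite dimensional with \(H_0(B)=k\).
Its Postnikov filtration shows that \(B\) lies in the thick subcategory generated by \(k\), so \(a_k\in\ang E\).
On the other hand \(k\in\Loc(B)\), so \(E\in\Loc(a_k)\).
By (F2), \(E\in\ang{a_k}\).
\end{proof}

\begin{prop}\label{prop:charp}
If \(\chr k=p>0\), then \(k\) is resolved by a filtered colimit of finite dg algebras.
\end{prop}
\begin{proof}
Let \(A\) be a strictly graded-commutative dg \(R\)-algebra with an element \(\xi\in A_1\) such that \(d\xi=p\).
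We first show how to kill a homogeneous cycle \(z\) of positive degree by an extension that is free of finite rank over \(A\).
If \(z\) has even degree, adjoin an exterior variable \(u\) with \(du=z\).
If \(z\) has odd degree, adjoin a polynomial variable \(u\) with \(du=z\).
Since \(z^2=0\), we then have
\[
d(u^p)=pzu^{p-1}=d(\xi zu^{p-1}).
\]
So \(A[u]/(u^p-\xi zu^{p-1})\) is a dg algebra, and it is free over \(A\) on \(1,u,\dots,u^{p-1}\).

Let \(A^{(0)}\) be the Koszul algebra on all elements of \(\fm\), and let \(\xi\) be the variable that belongs to \(p\).
Form \(A^{(n+1)}\) from \(A^{(n)}\) by performing the above construction simultaneously for all homogeneous cycles of positive degree.
The union of the \(A^{(n)}\) resolves \(k\).
Any finite set of variables is contained in a finite set that contains \(\xi\) and all variables occurring in the differentials of its members.
Such a set generates a finite dg algebra, and the union is the filtered colimit of these subalgebras.
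\end{proof}

In characteristic zero, we use a substitute for the Koszul algebra on a minimal set of generators of \(\fm\).

\begin{lem}\label{lem:koszul}
There is a surjection \(F\to\fm\) with \(F\) flat and \(F/\fm F\cong\fm/\fm^2\).
The Koszul algebra \(K=\bigwedge F\) of the map \(F\to R\) is a filtered colimit of finite dg algebras.
If \(R\) is quasi-regular, then \(K\) resolves \(k\).
\end{lem}
\begin{proof}
Take a surjection \(F'\to\fm\) from a free module.
By Zorn's lemma, its kernel has a submodule \(N\) maximal with \(F=F'/N\) flat.
By Lazard's theorem, \(F\) is a filtered colimit of finite free modules \(F_i\).
An element \(x\in F\setminus\fm F\) is represented by a basis vector of \(F_i\) for all large \(i\), so \(F/Rx\) is flat.
By maximality, the kernel of \(F\to\fm\) lies in \(\fm F\).
This proves the first assertion, and \(K\) is the colimit of the finite dg algebras \(\bigwedge F_i\).

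The map \(K\otimes_Rk\to k\otimes_Rk\) induces the canonical map \(\bigwedge(\fm/\fm^2)\to\Tor^R_*(k,k)\).
So if \(R\) is quasi-regular, the cone of \(K\to k\) is killed by \(-\otimes_Rk\).
This cone is bounded below, and its homology is killed by \(\fm\) because \(H_0(K)=k\).
A lowest nonzero homology group would survive \(-\otimes_Rk\), so the cone is zero.
\end{proof}

\begin{prop}\label{prop:char0}
If \(\chr k=0\) and \(R\) is not quasi-regular, then \(\Tor_*^R(k,k)\) contains a non-nilpotent homogeneous element of positive even degree.
\end{prop}
\begin{proof}
The algebra \(\Tor_*^R(k,k)\) is a connected graded-commutative Hopf algebra over \(k\).
By the Hopf--Leray theorem \cite[Section~7]{MM}, it is a free graded-commutative algebra \(\Sym(M)\).
As \(\chr k=0\), the commutative dg algebra \(k\otimes_Rk\) is then equivalent to \(\Sym(M)\) with zero differential.
Base change for cotangent complexes gives \(H_*(L_{k/R})\cong M\), and \(M_1=\fm/\fm^2\).
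Suppose that \(M\) is concentrated in odd degrees.
We must show that \(M_{\geq2}=0\).

Let \(K\) be as in Lemma~\ref{lem:koszul}.
The map \(L_{K/R}\otimes_Kk=(F/\fm F)[1]\to L_{k/R}\) is an isomorphism on \(H_1\), so \(H_*(L_{k/K})\cong M_{\geq2}\).
Since \(L_{k/\mathbb{Q}}\) is a vector space in degree zero, the identity of \(k\) lifts through the Postnikov tower of \(K\).
This makes \(K\) a commutative \(k\)-algebra up to equivalence.

The generators of its minimal model form the graded vector space \(H_*(L_{K/k}\otimes_Kk)\cong M_{\geq2}[-1]\), which lies in positive even degrees.
So the minimal model has zero differential, and \(H_*(K)\) is the polynomial algebra on \(M_{\geq2}[-1]\).
But \(K\) is a filtered colimit of bounded dg algebras, so its homology classes of positive degree are nilpotent.
Hence \(M_{\geq2}=0\).
\end{proof}

\begin{thm}[The range of the fiber formula]\label{thm:fibers}
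Let \(y\) be a point of a quasi-compact and quasi-separated scheme \(Y\), and consider the condition
\begin{equation}\tag{\(*\)}
\chr k(y)>0\quad\text{or}\quad\sO_{Y,y}\text{ is quasi-regular}.
\end{equation}
\begin{enumerate}
\item Every thick subcategory of \(D(y)\) is liftable, for every \(\perf(Y)\)-module \(D\), if and only if \((*)\) holds.
\item The fiber formula holds at \(y\) for every \(\perf(Y)\)-module \(D\) if and only if \(y\) is weakly visible and \((*)\) holds.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are sufficient by Lemma~\ref{lem:lifting}, Proposition~\ref{prop:charp}, Lemma~\ref{lem:koszul} and Corollary~\ref{cor:formula}.

Suppose that \((*)\) fails, and take \(D=\perf(k)\).
It has exactly two submodules and one prime, and \(D(y)=\perf(k\otimes_Rk)\).
Let \(u\) be an element as in Proposition~\ref{prop:char0}.
Then \(\cone(u)\neq0\), since \(u\) is not a unit.
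Moreover \(\ang{\cone(u)}\neq D(y)\), since inverting \(u\) kills \(\cone(u)\) but not \(k\otimes_Rk\).
So \(\ang{\cone(u)}\) is not liftable.
Also \(D(y)\) has at least three thick subcategories, and hence at least two primes.
Thus the fiber formula fails.

Finally, suppose that the fiber formula holds at \(y\) for \(D=\perf(Y)\).
Then \(P=\rho_y(0)\) is prime.
Choose \(a\notin P\) in the smallest submodule strictly containing \(P\).
For \(f\in\fm\), choose \(s\in\perf(Y)\) with \(s_R\cong\cone(f)\oplus\cone(f)[1]\).
Then \(s\notin P\), so \(a\in\ang{P,s}\).
Since \(P_R=0\), the support of \(a_R\) lies in \(V(f)\).
As \(f\) was arbitrary, the perfect complex \(a_R\) has support \(\{\fm\}\).
So the punctured spectrum of \(R\) is quasi-compact, and \(y\) is weakly visible.
\end{proof}

\section{Applications}\label{sec:applications}
In this section, we combine the two main theorems to obtain descent, and then return to categories of perfect complexes of schemes.

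\subsection{Descent and topological invariance}
A morphism \(Y'\to Y\) is an \emph{arc-cover}~\cite{BM} if every valuation ring of rank at most one over \(Y\) has an extension of rank at most one that lifts to \(Y'\).
Faithfully flat morphisms, proper surjections and integral surjections are arc-covers.

\begin{thm}[Descent]\label{thm:descent}
Assume that every point of \(Y\) satisfies \((*)\).
This is the case, for example, if \(Y\) is a scheme over \(\mathbb{Z}/N\) with \(N>0\), or if \(Y\) is noetherian and \(Y_{\mathbb{Q}}\) is regular.
Then, for every arc-cover \(g\colon Y'\to Y\), the diagram
\[
\fSub(D)\longrightarrow\fSub(D_{Y'})\rightrightarrows\fSub(D_{Y'\times_YY'})
\]
is an equalizer.
\end{thm}
\begin{proof}
Since \(g\) is surjective, the first map is injective by Lemma~\ref{lem:detection}.
Let \(J=\ang b\) be an element of \(\fSub(D_{Y'})\) with equal pullbacks.

We first descend the fibers.
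Fix \(y\in Y\) and \(y'\in g^{-1}(y)\), and put \(k=k(y)\), \(L=k(y')\) and \(F=b(y')\).
The two base changes of \(F\) to \(L\otimes_kL\) generate the same thick subcategory.
By (F1), \(F\) comes from an object over a finitely generated \(k\)-subalgebra \(A\subset L\) with the same property over \(A\otimes_kA\).
Let \(F'\) be the fiber of this object at a closed point of \(\Spec A\), whose residue field \(k'\) is finite over \(k\).
Then \(F'\) and \(F\) generate the same thick subcategory over \(k'\otimes_kL\).

Let \(E\in D(y)\) be the restriction of scalars of \(F'\).
Restricting scalars from \(k'\otimes_kL\) to \(L\), we find
\[
\ang{E_L}=\ang{F^{\oplus[k':k]}}=J(y').
\]
Put \(T_y=\ang E\).
If \(y''\) is another point over \(y\), then \(J(y')\) and \(J(y'')\) agree over a residue field of \(k(y')\otimes_kk(y'')\).
By Lemma~\ref{lem:detection}(3), \((T_y)_{k(y'')}=J(y'')\).
So the family \(T\) pulls back to the family of \(J\).

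Next we show that \(T\) is constructible.
By Theorem~\ref{thm:fibers}, \(T_y=\ang{a(y)}\) for some \(a\in D\).
Put \(C=\{z\in Y\mid T_z=\ang{a(z)}\}\).
By Lemma~\ref{lem:detection}, \(g^{-1}(C)\) is the set where the fibers of \(a_{Y'}\) and \(b\) generate the same subcategory, and it is open in the constructible topology.
For the constructible topologies, \(g\) is a continuous surjection of compact Hausdorff spaces, hence a quotient map.
So \(C\) contains a constructible neighborhood of \(y\).

Finally, \(T\) is compatible with every rank one valuation ring \(W\) that lifts to \(Y'\), as the object \(b_W\) shows.
Hence \(T\) is weakly compatible.
By Theorem~\ref{thm:classification}, it is the family of some \(I\in\fSub(D)\), and \(I_{Y'}=J\) by Lemma~\ref{lem:detection}.
\end{proof}

\begin{cor}\label{cor:homeo}
Let \(Y\) be as in Theorem~\ref{thm:descent}, and let \(Y'\to Y\) be a universal homeomorphism, such as the reduction or, in characteristic \(p\), the perfection.
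Then base change induces an isomorphism \(\Sub(D)\cong\Sub(D_{Y'})\) and a homeomorphism
\[
\Spc(D,Y)\cong\Spc(D_{Y'},Y').
\]
\end{cor}
\begin{proof}
A universal homeomorphism is an integral surjection, and its diagonal is a surjective closed immersion.
So it is an arc-cover, and the two pullbacks of any submodule to \(Y'\times_YY'\) have the same fibers.
They agree by Lemma~\ref{lem:detection}.
By Theorem~\ref{thm:descent}, \(\fSub(D)\to\fSub(D_{Y'})\) is an isomorphism of semilattices, and Remark~\ref{rem:spectrum} gives the result.
\end{proof}

Some hypothesis on \(Y\) is needed.
By Theorem~\ref{thm:fibers}, both statements fail for \(Y_{\mathrm{red}}\to Y\) and a suitable \(D\) whenever \(Y\) is the spectrum of a non-reduced artinian local \(\mathbb{Q}\)-algebra.

\subsection{Perfect complexes of schemes}
For a morphism \(X\to Y\), let \(X_y\) denote the derived fiber, which is the usual fiber if \(X\) is flat over \(y\).
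By \cite{BFN}, \(\perf(X)(y)=\perf(X_y)\).
The counterexample \(\Spec k(y)\to Y\) in the proof of Theorem~\ref{thm:fibers} is not flat.
We now show that even smoothness does not remove the need for \((*)\).

Let \((R,\fm,k)\) be a singular noetherian local ring with \(\chr k=0\).
Let \(t_1,\dots,t_n\) be minimal generators of \(\fm\), so \(n\geq1\).
The Koszul complex on them has a \(1\)-cycle \((c_1,\dots,c_n)\) that is not a boundary, and \(c_i\in\fm\) by minimality.
Consider the free associative dg algebra
\[
B=R\ang{x_1,\dots,x_n,u},\qquad|x_i|=1,\quad|u|=2,\quad dx_i=t_i,\quad du=\textstyle\sum_ic_ix_i.
\]
Then \(\ol B=B\otimes_Rk\) is a free algebra with zero differential.

\begin{lem}\label{lem:free}
There is a maximal proper thick subcategory \(Q\subset\perf(\ol B)\) that is not of the form \(I_k\) for a thick subcategory \(I\subset\perf(B)\).
\end{lem}
\begin{proof}
The augmentation ideal of \(\ol B\) is free of rank \(n+1\), so the module \(k\) is perfect.
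The objects of \(\ang k\) have finite dimensional homology, so \(\ol B\notin\ang k\).
By Zorn's lemma, \(k\) lies in a maximal proper thick subcategory \(Q\).

Suppose \(Q=I_k\).
Restriction of scalars sends \(I_k\) into \(\Loc(I)\), since it sends \(a_k\) to \(a\otimes_Rk\in\Loc(a)\).
Hence the \(B\)-module \(k\) lies in \(\Loc(I)\), and its base change \(N=k\otimes_Rk\) lies in \(\Loc(Q)\).

To compute \(N\), let \(G\) be the acyclic closure of \(k\) over \(R\).
Since \(\mathbb{Q}\subset R\), it is a free graded-commutative \(R\)-algebra.
Its variables of degree one kill the \(t_i\), and its variables of degree two kill a basis of the first Koszul homology.
So we may take \(x_1,\dots,x_n,u\) to be among its variables, and the augmentation factors as \(B\to G\to k\).
By the theorem of Gulliksen and Schoeller, \(dG\subset\fm G\); see \cite[Theorem~6.3.5]{Av}.
Thus \(N\simeq G\otimes_Rk\) has zero differential.
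As a \(\ol B\)-module, it is a direct sum of shifts of
\[
H=\textstyle\bigwedge(x_1,\dots,x_n)\otimes k[u].
\]
Therefore \(H\in\Loc(Q)\).

The kernel \(J\) of \(\ol B\to H\) is a graded right ideal of a free algebra, so it is a free graded module.
The Hilbert series of \(\ol B\) is \((1-nq-q^2)^{-1}\), and that of \(H\) is \((1+q)^n/(1-q^2)\).
So a basis of \(J\) is counted by
\[
1-\frac{(1+q)^n(1-nq-q^2)}{1-q^2}.
\]
This function has a pole at \(q=1\), and hence the basis is infinite.

Modulo \(\Loc(Q)\), the inclusion \(J\to\ol B\) becomes an isomorphism.
So the image of \(\ol B\), which is compact, is an infinite direct sum of its own shifts.
A compact direct sum has only finitely many nonzero summands, so this image is zero.
Thus \(\ol B\in Q\), a contradiction.
\end{proof}

\begin{thm}\label{thm:schemes}
Let \(y\) be a point of a noetherian scheme \(Y\).
Then the following conditions are equivalent:
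\begin{enumerate}
\item \(y\) is a regular point, or \(\chr k(y)>0\).
\item For every morphism \(X\to Y\), the fiber formula
\[
\Spc(\perf(X),Y)_y\cong\tSpc(\perf(X_y))
\]
holds.
\item The fiber formula holds at \(y\) for \(\perf(X)\) whenever \(X\) is smooth and projective over an affine open neighborhood of \(y\).
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:fibers} shows that (1) implies (2), and (2) contains (3).
Suppose that (1) fails, and use the above notation for \(R=\sO_{Y,y}\).
Choose an affine neighborhood \(\Spec R'\) of \(y\) over which the \(t_i\) and \(c_i\) are defined and \(\sum_ic_it_i=0\).
Let \(M\) be the complex
\[
R'u\longrightarrow\bigoplus_{i=1}^nR'x_i\longrightarrow R'x_0,\qquad du=\textstyle\sum_ic_ix_i,\quad dx_i=t_ix_0,
\]
in degrees \(2,1,0\).

We first realize \(M\) as the cohomology of a vector bundle on \(\mathbb{P}^2_{R'}\).
We have \(\rd\Gamma(\Omega^i)=R'[-i]\) for \(i=0,1,2\).
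The hyperplane class gives \(h\in\mathrm{Ext}^1(\Omega^1,\Omega^2)\), which induces an isomorphism \(H^1(\Omega^1)\to H^2(\Omega^2)\).
Let \(\sE_1\) be the extension of \((\Omega^1)^{\oplus n}\) by \(\Omega^2\) with class \((t_ih)_i\).
Then \(\rd\Gamma(\sE_1)[2]\) is the part of \(M\) in degrees \(1\) and \(0\).
So \((c_i)_i\) defines a class in \(H^1(\sE_1)\).
The corresponding extension \(\sE\) of \(\sO\) by \(\sE_1\) satisfies \(\rd\Gamma(\sE)[2]\simeq M\).

Put \(X=\mathrm{Proj}(\Sym\,\sE)\), which is smooth and projective over \(R'\).
On \(X\) we have
\[
\End(\sO)=\End(\sO(1))=R',\qquad\hom(\sO(1),\sO)=0,\qquad\hom(\sO,\sO(1)[2])\simeq M.
\]
The mapping complexes of \(\perf(X_R)\) are perfect over \(R\).
Hence the subcategory \(C\subset\perf(X_R)\) generated by this exceptional pair is admissible, and so \(C\) is also a Verdier quotient of \(\perf(X_R)\).

The category \(C\) consists of the perfect modules over the dg path category with two objects and arrows \(x_0,x_1,\dots,x_n,u\), with the differential of \(M\).
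This dg category is a semi-free extension of the category with the single arrow \(x_0\).
So inverting \(x_0\) amounts to identifying the two objects and setting \(x_0=1\).
In other words,
\[
\Idem\bigl(C/\ang{\cone(x_0)}\bigr)\simeq\perf(B).
\]

By (F2), \(\perf(\ol B)\) is therefore a quotient of \(\perf(X_y)\).
Let \(\widetilde Q\subset\perf(X_y)\) be the inverse image of the subcategory \(Q\) of Lemma~\ref{lem:free}.
It is a maximal proper thick subcategory, hence prime.
Its image generates \(Q\), so if \(\widetilde Q\) were liftable, then \(Q\) would be of the form \(I_k\).
Thus \(\widetilde Q\) is not liftable, and (3) fails by Corollary~\ref{cor:formula}.
\end{proof}

\end{document}
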